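\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\frd}{\mathfrak D}
\newcommand{\frg}{\mathfrak G}
\newcommand{\bS}{\mathbf S}
\newcommand{\en}{\mathbb N}
\newcommand{\er}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\co}{\operatorname{conv}}
\newcommand{\cco}{\operatorname{\overline{conv}}}
\newcommand{\diam}{\operatorname{diam}}
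\newcommand{\Cv}{\operatorname{Cv}}
\newcommand{\Ba}{\operatorname{Ba}}
\newcommand{\Bo}{\operatorname{Bo}}
\newcommand{\di}{\,\mathrm d}
\newcommand{\setsep}{;\,}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

\title[Limits of fragmented functions and representation of centers]
{A maximum principle for limits of fragmented convex functions and boundary
integral representation of centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on any compact convex set $X$, Bauer's maximum principle holds
for the whole sequential closure of the cone of bounded fragmented convex
functions. In particular, the sequential closure $(A_f(X))^\sigma$ of the
fragmented affine functions is determined by extreme points. We also show that
the maximum principle fails for strongly affine functions of the second Borel
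class. This answers questions of Kalenda, Rondo\v s and Spurn\'y and of
Dost\'al and Spurn\'y. Further, we extend the boundary integral representation
of multipliers to the full centers of $(A_f(X))^\mu$ and $(A_f(X))^\sigma$, and
we prove that all central elements are multipliers in the spaces of affine
Baire-one functions and of strongly affine Baire functions.
\end{abstract}

\maketitle

\section{Introduction}

We study to what extent discontinuous affine functions on a compact convex set
$X$ are controlled by the set $\ext X$ of its extreme points. We use the
framework of Kalenda, Rondo\v s and Spurn\'y \cite{krs}. An \emph{intermediate
function space} is a closed subspace $H$ of the space $A_b(X)$ of bounded affine
functions which contains the space $A_c(X)$ of continuous ones. It is
\emph{determined by extreme points} if $\sup f(X)=\sup f(\ext X)$ for all
$f\in H$. Write $\frd(H)$ for the algebra of linear operators $T$ on $H$ with
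$-cI\le T\le cI$ for some $c\ge0$. The \emph{center} and the space of
\emph{multipliers} of $H$ are
\begin{align*}
Z(H)&=\{T1\setsep T\in\frd(H)\},\\
M(H)&=\{m\in H\setsep \forall f\in H\ \exists g\in H\colon g=mf\text{ on }\ext X\}.
\end{align*}
If $H$ is determined by extreme points, then $M(H)\subset Z(H)$, and the
inclusion may be strict \cite[Proposition 4.3 and Example 6.6]{krs}. For a
family $F$ of bounded functions, $F^\sigma$ denotes its closure under pointwise
limits of bounded sequences and $F^\mu$ its closure under pointwise limits of
bounded monotone sequences.

Edwards \cite{edwards} and Smith \cite{smith} represented the centers of
$(A_c(X))^\mu$, $(A_c(X))^\sigma$ and $(A_s(X))^\mu$ by measures on $\ext X$.
Here $A_s(X)$ is the span of the semicontinuous affine functions. The larger
space $A_f(X)$ of fragmented affine functions is determined by extreme points
by a theorem of Dost\'al and Spurn\'y \cite{ds}, which was extended to convex
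functions by Rondo\v s and Spurn\'y \cite{rs}. Our starting point is formed by
the following two main results of \cite{krs} (Theorems 7.4 and 8.4 there).

\begin{thma}\label{T:krs}
Let $X$ be a compact convex set.
\begin{enumerate}[$(a)$]
\item $(A_f(X))^\mu$ is determined by extreme points.
\item Suppose that an intermediate function space $H=H^\mu$ is determined by
extreme points. Then restriction to $\ext X$ maps $M(H)$ onto the bounded
functions measurable with respect to a $\sigma$-algebra $\A_H$, and each
$x\in X$ admits a unique probability $\mu_{H,x}$ on $\A_H$ with
$m(x)=\int m\di\mu_{H,x}$ for $m\in M(H)$.
\end{enumerate}
\end{thma}

It is asked in \cite[Question 7.6]{krs} whether $(a)$ holds for
$(A_f(X))^\sigma$. The proof of $(a)$ depends on monotonicity. The space
$(A_s(X))^\sigma$ is handled in \cite[Theorem 7.3]{krs} by dominated convergence
for measures on $\ext X$, but under the continuum hypothesis there need not be
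any such measure representing a given point on all of $A_f(X)$
\cite[Example 14.30]{krs}.

We replace measure by category and obtain a positive answer, in a stronger form.
By Theorem~\ref{T:max}, if $u$ lies in the sequential closure of the bounded
fragmented \emph{convex} functions, then for each $x\in X$ there is $e\in\ext X$
with $u(e)\ge u(x)$. This contains the maximum principles mentioned above, and
it makes the assumption of determinacy in Theorem~\ref{T:krs}$(b)$ superfluous
for all $H\subset(A_f(X))^\sigma$.

One could hope for a maximum principle for all strongly affine Borel functions.
This is \cite[Question 1.2]{ds}, repeated as \cite[Question 7.7]{krs}; a
universally measurable counterexample is due to Talagrand \cite{talagrand}. The
answer is negative already in the first Borel class not covered by \cite{ds}.
Example~\ref{ex:borel} gives a simplex and a nonzero strongly affine function
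$f\ge0$ vanishing at all extreme points such that every set $[f>c]$ is
$F_\sigma$.

Unlike the theorems of Edwards and Smith, Theorem~\ref{T:krs}$(b)$ deals only
with multipliers. In Theorem~\ref{T:center} we represent the whole center of
$(A_f(X))^\mu$, of $(A_f(X))^\sigma$, and of any other space generated in one of
these ways by fragmented functions. The center is an $L^\infty$ space over
$\ext X$ with respect to a $\sigma$-ideal, and each point of $X$ is represented
on it by a unique probability vanishing on that ideal.

The rest of the paper is arranged as follows. Section~\ref{s:basic} contains
notation and the known facts we rely on. In Section~\ref{s:baire} we prove our
main tool, a Baire category theorem for extreme points. It is applied to the
maximum principle in Section~\ref{s:max} and to centers in
Section~\ref{s:center}. In Section~\ref{s:zm} we show that $Z(H)=M(H)$ for two
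spaces of Baire functions, which settles the corresponding cases of
\cite[Questions 6.13 and 11.4]{krs}. Section~\ref{s:examples} is devoted to
examples showing the limits of the preceding results.

\section{Basic notions}\label{s:basic}

\subsection{Compact convex sets}
All spaces are real, and $X$ is always a nonempty compact convex subset of a
Hausdorff locally convex space. We write $[u>c]$ for $\{x\in X\setsep u(x)>c\}$
and similarly for other relations. The Radon probabilities on a compact space
$K$ are denoted by $M_1(K)$, and $r(\mu)$ is the barycenter of $\mu\in M_1(X)$.
A universally measurable function $f$ on $X$ is \emph{strongly affine} if
$\mu(f)=f(r(\mu))$ for all $\mu\in M_1(X)$. These functions form the space
$A_{sa}(X)$. By $\Ba(X)$ we denote the Baire functions, by $\Bo_1(X)$ the
functions of the first Borel class and by $A_1(X)$ the affine Baire-one
functions.

We use Milman's theorem ($\ext\cco D\subset D$ for closed $D\subset X$) and
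Choquet's lemma, which says that the open half-spaces containing an extreme
point cut out a base of its neighborhoods in $X$. For these and other standard
facts see \cite{alfsen,lmns}.

\subsection{Fragmented functions}
A function $f\colon X\to\er$ is \emph{fragmented} if every nonempty closed set
has nonempty relatively open subsets on which the oscillation of $f$ is
arbitrarily small. On compact spaces this is equivalent to the point of
continuity property. Bounded fragmented functions form a vector lattice, and
\[
A_1(X)\subset A_b(X)\cap\Bo_1(X)\subset A_f(X)\subset A_{sa}(X),
\]
where the first three spaces coincide for metrizable $X$; see
\cite[Section 2]{krs}. Let $\Cv_f(X)$ be the cone of bounded fragmented convex
functions on $X$. We need the first main result of \cite{rs}.

\begin{thma}\label{T:rs}
If $u\in\Cv_f(X)$, then $\sup u(X)=\sup u(\ext X)$.
\end{thma}

If $F$ is a convex cone, a vector space, or stable under maxima of pairs, then
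so are $F^\mu$ and $F^\sigma$, by the usual monotone class argument. If $F$ is
an intermediate function space, then so are $F^\mu$ and $F^\sigma$
\cite[Lemma 2.1]{krs}.

\subsection{The product in the center}\label{ss:center}
Let $H$ be an intermediate function space and let $Y=S(H)$ be its state space.
Then $H$ is isometrically and order isomorphic to $A_c(Y)$, and evaluation maps
$X$ affinely and injectively onto a dense subset of $Y$ \cite[Lemma 3.1]{krs}.
Accordingly, we treat elements of $H$ as functions on $Y$ and points of $X$ as
points of $Y$. An extreme point of $X$ need not be extreme in $Y$.

Each $T\in\frd(H)$ satisfies $Tf=T1\cdot f$ on $\ext Y$ for all $f\in H$
\cite[Theorem II.7.10]{alfsen}. Thus $T$ is determined by $z=T1$, and we write
$z*f=Tf$. This product makes $Z(H)$ a commutative algebra. The function
$\Delta_z=z*z-z^2$ is continuous on $Y$ and vanishes on $\ext Y$. If $y\in Y$
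and $\omega$ is a probability on $\overline{\ext Y}$ with barycenter $y$, then
\begin{equation}\label{eq:defect}
\Delta_z(y)=\int(z-z(y))^2\di\omega,\qquad
(z*f)(y)-z(y)f(y)=\int(z-z(y))f\di\omega .
\end{equation}
Hence $\Delta_z\ge0$. If we set $N_z=\{e\in\ext X\setsep\Delta_z(e)>0\}$, then
\begin{equation}\label{eq:Nz}
z*f=zf\quad\text{on }\ext X\setminus N_z\text{ for all }f\in H.
\end{equation}

\section{A Baire category theorem for extreme points}\label{s:baire}

In this section $F$ is a convex cone with $A_c(X)\subset F\subset\Cv_f(X)$, and
$\K$ is one of the cones $F^\mu$, $F^\sigma$. All elements of $\K$ are bounded
convex functions.

\begin{definition}
A \emph{cap} is a nonempty set of the form $[u>0]$ with $u\in\K$. A family of
caps is \emph{dense} if every cap contains one of its members.
\end{definition}

Any nonempty set $[u>c]$ with $u\in\K$ is a cap, and any cap can be written as
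$[u>0]$ with $\sup u=1$. Our goal is the following theorem.

\begin{thm}\label{T:baire}
Let $S$ be a cap and let $\D_n$, $n\in\en$, be dense families of caps. Then
\[
\ext X\cap S\cap\bigcap_{n\in\en}\bigcup\D_n\ne\emptyset.
\]
\end{thm}

As in Choquet's proof that $\ext X$ is a Baire space
\cite[Theorem I.5.13]{alfsen}, we shall intersect a decreasing sequence of caps.
Since caps need be neither open nor closed, the difficulty is to keep the
intersection nonempty. To this end we attach to a cap $S$ the set
\[
D(S)=\{x\in X\setsep U\cap S\text{ contains a cap for each neighborhood $U$ of }x\}.
\]
It is a closed subset of $\overline S$, and $D(S')\subset D(S)$ if $S'\subset S$.

\begin{lemma}\label{L:core}
Let $S=[u>0]$, where $u\in\K$ and $\sup u=1$. Then $D(S)\ne\emptyset$ and
\[
z\in u(z)\cco D(S)+(1-u(z))X\quad\text{for each }z\in S.
\]
\end{lemma}

\begin{proof}
Let $G=(X\times\{0\})\cup\{(z,u(z))\setsep z\in S\}$ and let $C=\cco G$, a
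compact convex subset of $X\times[0,1]$. By the Krein--Milman theorem $C$ has
extreme points $(x,t)$ with $t>0$. We claim that $x\in D(S)$ for each of them.

Let $U$ be a neighborhood of $x$. Choquet's lemma gives $a\in A_c(X)$ and
$\beta\in\er$ with
\[
(x,t)\in\{(y,s)\in C\setsep a(y)+\beta s>0\}\subset U\times(0,1].
\]
As $X\times\{0\}\subset C$, we get $a\le0$ and hence $\beta>0$. An open
half-space meeting $C$ meets $G$, so $S'=[a+\beta u>0]$ is nonempty and thus a
cap. Since $a\le0$, we have $S'\subset S$. Therefore $(y,u(y))\in C$ for
$y\in S'$, and so $S'\subset U$. This proves the claim.

By the Krein--Milman theorem again, $C$ is contained in the compact convex set
$\co\big((X\times\{0\})\cup(\cco D(S)\times[0,1])\big)$. So, for $z\in S$ we can
write $(z,u(z))=\lambda(d,s)+(1-\lambda)(y,0)$ with $d\in\cco D(S)$, $y\in X$
and $\lambda,s\in[0,1]$. Then $\lambda\ge u(z)$, whence
$z\in u(z)d+(1-u(z))X$.
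\end{proof}

Let $\bS=(S_k)$ be a non-increasing sequence of caps. For $v\in\K$ set
\[
D(\bS)=\bigcap_k D(S_k),\qquad v(\bS)=\lim_k\,\inf v(S_k).
\]
The set $D(\bS)$ is compact and nonempty. We say that $\bS$ \emph{meets} a
family $\D$ of caps if some $S_k$ is contained in a member of $\D$. The next
lemma says that each $v\in\K$ behaves like an upper semicontinuous function
along a generic sequence of caps.

\begin{lemma}\label{L:generic}
For each $v\in\K$ there is a countable collection $\frg_v$ of dense families
such that $v\ge v(\bS)$ on $D(\bS)$ whenever $\bS$ meets all members of
$\frg_v$.
\end{lemma}

\begin{proof}
By the definition of $\K$ it suffices to carry out the following two steps.

\smallskip
\noindent{\tt Step 1:} The assertion holds for $v\in F$.
\smallskip

Let $S=[u>0]$ be a cap, $\sup u=1$. By Milman's theorem and
Theorem~\ref{T:rs} applied to $\cco D(S)$, we have $v\le\sup v(D(S))$ on
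$\cco D(S)$. By Lemma~\ref{L:core} and convexity,
\[
\inf v(S)\le v(z)\le u(z)\sup v(D(S))+(1-u(z))\norm v,\qquad z\in S.
\]
Letting $u(z)\to1$ we obtain
\begin{equation}\label{eq:infsup}
\inf v(S)\le\sup v(D(S)).
\end{equation}

For $j\in\en$ let $\D_j$ consist of the caps $S$ with $\diam v(D(S))<1/j$. This
family is dense. Indeed, given a cap $S$, there is an open set $U$ meeting
$D(S)$ with $\diam v(U\cap D(S))<1/j$. Choose a closed neighborhood $V\subset U$
of a point of $U\cap D(S)$ and a cap $S'\subset V\cap S$. Then
$D(S')\subset V\cap D(S)$, so $S'\in\D_j$.

If $\bS$ meets $\D_j$ and $x\in D(\bS)$, then \eqref{eq:infsup} gives
$\inf v(S_k)\le v(x)+1/j$ for all large $k$. Thus we can take
$\frg_v=\{\D_j\setsep j\in\en\}$.

\smallskip
\noindent{\tt Step 2:} Let $v,v_n\in\K$, $\norm{v_n}\le M$ and $v_n\to v$
pointwise. If the assertion holds for each $v_n$, then it holds for $v$.
\smallskip

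For rational numbers $c<d$ and $j\in\en$, let $\D_{c,d,j}$ consist of the caps
$S$ such that
\begin{itemize}
\item either $S\cap[v>d]$ contains no cap,
\item or $S\subset[v_n>c]$ for some $n\ge j$.
\end{itemize}
To see that this family is dense, take a cap $S$ not belonging to it. Then
$S\cap[v>d]$ contains a cap $[u>0]$ with $\sup u=1$. Fix $L>\abs{M-c}$. Choose
$z\in[u>0]$ with $L(1-u(z))<d-c$, and then $n\ge j$ with $v_n(z)>d$. The
function
\[
w=v_n-c+L(u-1)
\]
belongs to $\K$ and $w(z)>0$. On the cap $[w>0]$ we have
$0\le L(1-u)<v_n-c<L$, so $v_n>c$ and $u>0$ there. Hence $[w>0]$ is a member of
$\D_{c,d,j}$ contained in $S$.

Let $\frg_v$ consist of all the families $\D_{c,d,j}$ and all members of
$\bigcup_n\frg_{v_n}$. Suppose that $\bS$ meets each of them. Let $x\in D(\bS)$
and let $c<d<v(\bS)$ be rational. Then $S_k\subset[v>d]$ for large $k$, so a
member of $\D_{c,d,j}$ containing some $S_k$ must satisfy the second
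alternative. As $j$ is arbitrary, $v_n(x)\ge v_n(\bS)\ge c$ for infinitely many
$n$. Thus $v(x)\ge c$, and consequently $v(x)\ge v(\bS)$.
\end{proof}

The last ingredient is a planar argument from \cite{ds} and
\cite[Lemma 2.1]{rs}. We give a short proof of the version we need.

\begin{lemma}\label{L:triangle}
Let $P\subset X$ be such that $X\setminus P$ is convex and $P$ contains an
extreme point of $\cco P$. Then $P\cap\ext X\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $x\in P\cap\ext\cco P$ and suppose that $P\cap\ext X=\emptyset$. Some line
intersects $X$ in a segment $[a,b]$ having $x$ in its interior. Since
$X\setminus P$ is convex, we may assume that $a\in P$. So $a$ is the midpoint of
two distinct points $a_1,a_2\in X$, which cannot lie on that line. Then $x$ is
an interior point of the triangle $\Delta=\co\{a_1,a_2,b\}$ in its plane. The
convex set $\Delta\setminus P$ misses $x$, so it lies in a closed half-plane
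whose boundary line $\ell$ passes through $x$. The part of $\Delta$ in the
complementary open half-plane is contained in $P$. Hence
$\Delta\cap\ell\subset\overline P$, which contradicts $x\in\ext\cco P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:baire}]
We construct caps $S_k=[u_k>0]$ with $u_k\in\K$ and $\sup u_k=1$, starting from
$S_1=S$. Once $u_k$ is chosen, enumerate
$\frg_{u_k}=\{\D^k_n\setsep n\in\en\}$. By shrinking finitely many times, find a
cap
\[
S_{k+1}\subset[u_k>1-2^{-k}]
\]
which is contained in a member of each of the families $\D_n$ and $\D^j_n$ for
$j,n\le k$. The resulting sequence $\bS$ meets each $\D_n$ and each member of
each $\frg_{u_k}$. So it suffices to find an extreme point of $X$ in
$P=\bigcap_kS_k$.

Let $D=D(\bS)$. By Lemma~\ref{L:generic} we have
$u_k\ge u_k(\bS)\ge1-2^{-k}>0$ on $D$. Thus $\emptyset\ne D\subset P$.
Next, let $z\in P$ and $a\in A_c(X)$. Lemma~\ref{L:core} gives
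\[
a(z)\le u_k(z)\max a(D(S_k))+(1-u_k(z))\norm a .
\]
Here $u_k(z)\to1$, and $\max a(D(S_k))\to\max a(D)$ by compactness. Hence
$a(z)\le\max a(D)$, and $P\subset\cco D$ by the Hahn--Banach theorem.

Therefore $\cco P=\cco D$, and by Milman's theorem the extreme points of this
set lie in $D\subset P$. The set $X\setminus P$ is convex, being the increasing
union of the convex sets $[u_k\le0]$. It remains to apply
Lemma~\ref{L:triangle}.
\end{proof}

\section{Sequential closures determined by extreme points}\label{s:max}

We can now prove the maximum principle.

\begin{thm}\label{T:max}
Let $X$ be a compact convex set and $u\in(\Cv_f(X))^\sigma$. Then for each
$x\in X$ there is $e\in\ext X$ with $u(e)\ge u(x)$.

In particular, the spaces $(A_f(X))^\sigma$ and $(A_b(X)\cap\Bo_1(X))^\sigma$
are determined by extreme points.
\end{thm}

\begin{proof}
Let $\K=(\Cv_f(X))^\sigma$ and $s=\sup u$. By Theorem~\ref{T:baire} each cap
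meets $\ext X$. If $u(x)<s$, use the cap $[u>u(x)]$. If $u(x)=s$, use the set
$[u=s]$. It is a cap because $1_{[u=s]}=\lim_n\max\{0,1+n(u-s)\}\in\K$.
\end{proof}

The passage to convex functions yields an extension of the theorems of
Rainwater \cite{rainwater} and Simons \cite{simons}, with $\ext X$ as the
boundary, from continuous functions to all of $(A_f(X))^\sigma$.

\begin{cor}\label{C:rainwater}
Let $(f_n)$ be a bounded sequence in $(A_f(X))^\sigma$. Then
\[
\sup_{x\in X}\limsup_nf_n(x)=\sup_{x\in\ext X}\limsup_nf_n(x).
\]
If $(f_n)$ converges pointwise on $\ext X$, then it converges pointwise on $X$.
\end{cor}

\begin{proof}
The function $u=\limsup_nf_n=\lim_j\lim_k\max_{j\le n\le k}f_n$ belongs to
$(\Cv_f(X))^\sigma$, and so does $v=\limsup_n(-f_n)$. Apply
Theorem~\ref{T:max} to $u$ and to $u+v$.
\end{proof}

The next corollary answers \cite[Question 4.12]{krs} for subspaces of
$(A_f(X))^\sigma$.

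\begin{cor}\label{C:mult}
Let $H\subset(A_f(X))^\sigma$ be any intermediate function space. Then
Theorem~\ref{T:krs}$(b)$ applies to $H^\sigma$, and
$(M(H))^\sigma\subset M(H^\sigma)$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{T:max}. By the same theorem and
Corollary~\ref{C:rainwater}, the space $W=\{f|_{\ext X}\setsep f\in H^\sigma\}$
satisfies $W^\sigma=W$. So, for $m\in M(H)$, the set
$\{f\in H^\sigma\setsep (mf)|_{\ext X}\in W\}$ contains $H$ and is closed under
limits of bounded sequences. Hence $M(H)\subset M(H^\sigma)$. The equality
$W^\sigma=W$ also shows that $M(H^\sigma)$ is closed under such limits.
\end{proof}

\section{Boundary integral representation of centers}\label{s:center}

In this section $F\subset A_f(X)$ is an intermediate function space and
$H=F^\mu$ or $H=F^\sigma$. The main cases are $F=A_f(X)$,
$F=A_b(X)\cap\Bo_1(X)$ and $F=A_1(X)$. We use the notation of
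Section~\ref{ss:center}. Let $\N$ be the $\sigma$-ideal of subsets of $\ext X$
generated by the sets $N_z$, $z\in Z(H)$. We first show that its members may be
discarded in the maximum principle.

\begin{lemma}\label{L:null}
If $N\in\N$, $f\in H$ and $f\le0$ on $\ext X\setminus N$, then $f\le0$ on $X$.
\end{lemma}

\begin{proof}
We consider caps with respect to $\K=H$. For $z\in Z(H)$ and $j\in\en$, the caps
contained in $[\Delta_z<1/j]$ form a dense family. Indeed, let $[u>0]$ be a cap.
Then $u(y)>0$ for some $y\in\ext Y$, and $\Delta_z(y)=0$. By Choquet's lemma in
$Y$ there is $v\in H$ such that $v(y)>0$, and $u>0$ and $\Delta_z<1/j$ wherever
$v>0$. Since $X$ is dense in $Y$, the set $[v>0]$ is a cap as required.

Let $N\subset\bigcup_nN_{z_n}$. If $[f>0]$ were nonempty,
Theorem~\ref{T:baire} would give $e\in\ext X$ with $f(e)>0$ and
$\Delta_{z_n}(e)<1/j$ for all $n,j$. Then $e\notin N$, a contradiction.
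\end{proof}

For a $\sigma$-algebra $\R\supset\N$ on $\ext X$, let $L^\infty(\R,\N)$ be the
algebra of bounded $\R$-measurable functions modulo $\N$, with the essential
supremum norm.

\begin{thm}\label{T:center}
Let $F\subset A_f(X)$ be an intermediate function space and let $H=F^\mu$ or
$H=F^\sigma$. There is a $\sigma$-algebra $\R\supset\N$ on $\ext X$ with the
following properties.
\begin{enumerate}[$(i)$]
\item Restriction to $\ext X$ induces an isometric order and algebra
isomorphism of $Z(H)$ onto $L^\infty(\R,\N)$.
\item For each $x\in X$ there is a unique probability $\nu_x$ on $\R$ which
vanishes on $\N$ and satisfies
\[
z(x)=\int_{\ext X}z\di\nu_x\quad\text{for all }z\in Z(H).
\]
The mapping $x\mapsto\nu_x$ is affine.
\item $\A_H\subset\R$ and $\nu_x$ extends $\mu_{H,x}$. Further, $Z(H)=M(H)$ if
and only if $\N=\{\emptyset\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A$ be the space of bounded functions $g$ on $\ext X$ which agree with some
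$z_g\in Z(H)$ outside a member of $\N$. By Lemma~\ref{L:null}, $z_g$ is unique,
and $z_g\le c$ on $X$ if and only if $g\le c$ outside a member of $\N$. By
\eqref{eq:Nz}, $A$ is an algebra and $z_{gh}=z_g*z_h$.

Let $(g_n)$ be a non-decreasing sequence in $A$ with $\abs{g_n}\le c$ and limit
$g$. Then $z_n=z_{g_n}$ is non-decreasing and $\norm{z_n}\le c$. If $f\in H$ and
$f\ge0$, the sequence $(z_n*f)$ is non-decreasing and $-cf\le z_n*f\le cf$, as
can be checked on $\ext Y$. Since $H^\mu=H$ and $H$ is spanned by its positive
elements, the pointwise limit $Tf=\lim_nz_n*f$ on $X$ defines an operator
$T\in\frd(H)$. Clearly $T1=g$ outside a member of $\N$. Thus
\begin{equation}\label{eq:monotone}
g\in A\quad\text{and}\quad z_{g_n}\nearrow z_g\text{ on }X.
\end{equation}

So $A$ is an algebra containing the constants and closed under bounded monotone
limits. By the functional monotone class theorem (see
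\cite[Lemmas 8.1 and 8.3]{krs}; this step follows the scheme of
\cite{edwards}), the family $\R=\{B\subset\ext X\setsep1_B\in A\}$ is a
$\sigma$-algebra and $A$ consists of all bounded $\R$-measurable functions.
Obviously $\N\subset\R$. This proves $(i)$.

For $x\in X$ the functional $g\mapsto z_g(x)$ on $A$ is linear, positive and
unital. By \eqref{eq:monotone}, the formula $\nu_x(B)=z_{1_B}(x)$ defines a
probability on $\R$. It vanishes on $\N$ and depends affinely on $x$. Uniform
approximation by simple functions gives $\int g\di\nu_x=z_g(x)$ for $g\in A$.
Any probability $\nu$ with the properties in $(ii)$ satisfies
$\nu(B)=\int z_{1_B}\di\nu=z_{1_B}(x)$, so $(ii)$ holds.

If $B\in\A_H$, then $1_B$ is the restriction of some $m\in M(H)\subset Z(H)$.
Hence $B\in\R$ and $\nu_x(B)=m(x)=\mu_{H,x}(B)$. If $N_z=\emptyset$, then
$z\in M(H)$ by \eqref{eq:Nz}. Conversely, let $z\in M(H)$. Since $H$ is
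determined by extreme points, multiplication by $z$ on $\ext X$ defines an
operator in $\frd(H)$ sending $1$ to $z$. It must be $f\mapsto z*f$, and so
$N_z=\emptyset$. This proves $(iii)$.
\end{proof}

\begin{remark}
The ideal $\N$ cannot be omitted from Theorem~\ref{T:center}. Consider the space
$H_3$ of \cite[Example 6.10]{krs}. There $X=M_1(K)$ for the ordered compact
space $K=\omega_1+1+\omega_1^{-1}$, and $H_3$ is given by the bounded functions
on $K$ which are eventually constant on either side of the middle point and
take there the mean of the two constants. We have
$H_3=H_3^\sigma\subset A_f(X)$ and $Z(H_3)=H_3$, but these functions do not form
an algebra on $K=\ext X$.
\end{remark}

We have not been able to decide whether $\N$ is needed for the largest spaces.

\begin{ques}
Is $\N=\{\emptyset\}$ for $H=(A_f(X))^\mu$ and for $H=(A_f(X))^\sigma$?
\end{ques}

\section{Centers and multipliers of spaces of Baire functions}\label{s:zm}

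The equality $Z(A_1(X))=M(A_1(X))$ is proved in \cite[Proposition 6.9]{krs} if
$X$ is a simplex or $\ext X$ is a Lindel\"of resolvable set. We show that no
assumption on $X$ is necessary.

\begin{thm}\label{T:zm}
Let $X$ be a compact convex set and let $H=A_1(X)$ or
$H=A_{sa}(X)\cap\Ba(X)$. Then $Z(H)=M(H)$. In particular,
$Z(A_f(X))=M(A_f(X))$ whenever $X$ is metrizable.
\end{thm}

We will use the following routine consequence of the Hahn--Banach theorem.

\begin{lemma}\label{L:sandwich}
Let $e\in X$, let $g\in A_b(X)$ satisfy $g\ge1_{\{e\}}$, and let $l$ be a
bounded lower semicontinuous function on $X$ with $\mu(l)\ge g(r(\mu))$ for all
$\mu\in M_1(X)$. Then for each $\eta>0$ there is $a\in A_c(X)$ with
$1_{\{e\}}\le a\le l+\eta$.
\end{lemma}

\begin{proof}
The set $L=\{(x,s)\setsep l(x)+\eta\le s\le\norm l+\eta\}$ is compact. Each
$(x,s)\in\cco L$ is the barycenter of a probability on $L$, and hence
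$s\ge g(x)+\eta$. On the compact convex set
$L'=\co((X\times\{0\})\cup\{(e,1)\})$ we have $s\le g(x)$. So there are
$b\in A_c(X)$ and $\beta\in\er$ such that $b(x)+\beta s$ is negative on $L'$ and
positive on $L$. Comparing $(x,0)$ with $(x,l(x)+\eta)$ we get $\beta>0$. Take
$a=-b/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zm}]
Maximal measures are carried by each Baire set containing $\ext X$. So both
spaces are determined by extreme points and $M(H)\subset Z(H)$. For the
converse it suffices to show that $m=T1\in M(H)$ whenever $T\in\frd(H)$ and
$\frac13I\le T\le\frac23I$.

Identify $X$ with the state space of $A_c(X)$ and $A_b(X)$ with $A_c(X)^{**}$.
Define an affine map $R\colon X\to A_c(X)^*$ by $(Rx)(a)=(Ta)(x)$. Then
$0\le Rx\le x$. As in \cite[Proposition 3.5]{krs}, the formula
$\widetilde Tf=f\circ R$ defines an operator on $A_b(X)$ with
$0\le\widetilde T\le I$ and $\widetilde T1=m$. For $e\in\ext X$ the inequalities
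$0\le Re\le e$ force $Re=m(e)e$. Thus
\begin{equation}\label{eq:Ttilde}
\widetilde Tf=mf\quad\text{on }\ext X\text{ for all }f\in A_b(X).
\end{equation}

\smallskip
\noindent{\tt Case 1:} $H=A_{sa}(X)\cap\Ba(X)$.
\smallskip

Let $f\in H$. By \cite[Lemma 3.4]{krs}, $f$ is a strongly affine Baire function
on the unit ball $B$ of $A_c(X)^*$ with the weak$^*$ topology. The Baire
$\sigma$-algebra of $B$ is generated by the functions $a\in A_c(X)$, and
$a\circ R=Ta\in H$. Hence $R\colon X\to B$ is measurable for the Baire
$\sigma$-algebras and $f\circ R$ is a Baire function. For $\mu\in M_1(X)$, the
image of $\mu$ under $R$ extends to a Radon probability on $B$. Its barycenter
is $R(r(\mu))$, because each $Ta$ is strongly affine. Therefore
$\mu(f\circ R)=f(R(r(\mu)))$. So $\widetilde Tf\in H$, and $m\in M(H)$ by
\eqref{eq:Ttilde}.

\smallskip
\noindent{\tt Case 2:} $H=A_1(X)$.
\smallskip

Fix $e\in\ext X$ and let $t=m(e)\in(0,1)$. We show that $(Tf)(e)=tf(e)$ for all
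$f\in H$. Set
\[
\psi(s)=\min\Big\{\frac st,\frac{1-s}{1-t}\Big\}\ \text{ for }s\in[0,1],
\qquad w_1=\frac mt,\qquad w_2=\frac{1-m}{1-t}.
\]
Then $0\le\psi\le1$, and $\psi(s)=1$ only for $s=t$. On the extreme points of
$S(A_b(X))$ the operator $\widetilde T$ acts as multiplication by $m$. So, if
polynomials $q_j$ tend to $\psi$ uniformly on $[0,1]$, the operators
$q_j(\widetilde T)$ converge in norm to an operator $Q$ on $A_b(X)$ which acts
there as multiplication by $\psi\circ m$. Using also \eqref{eq:Ttilde}, we get
\[
0\le Q\le I,\qquad Q1\le w_1,\qquad Q1\le w_2,\qquad
(Qf)(e)=f(e)\ \text{ for }f\in A_b(X).
\]

Let $(c_k)$ be a bounded sequence of continuous functions on $X$ converging to
the Baire-one function $\min\{w_1,w_2\}$. The lower semicontinuous functions
$l_n=\sup_{k\ge n}c_k$ decrease to the same limit. Fix $\ep>0$. Starting from
$a_0=1$, we construct $a_n\in A_c(X)$ with
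\begin{equation}\label{eq:an}
1_{\{e\}}\le a_n\le\min\{a_{n-1},(1+\ep)l_n\}+2^{-n}\ep .
\end{equation}
Suppose that $a_{n-1}$ has been found. Then $1_{\{e\}}\le a_{n-1}\le1+\ep$. Hence
$g=Qa_{n-1}$ satisfies $g\ge1_{\{e\}}$, and it is dominated by the three
strongly affine functions $f_0=a_{n-1}$, $f_1=(1+\ep)w_1$, $f_2=(1+\ep)w_2$. Any
$\mu\in M_1(X)$ is a convex combination $\sum_i\lambda_i\mu_i$ of probabilities
such that $f_i=\min_jf_j$ holds $\mu_i$-almost everywhere. For
$l=\min\{a_{n-1},(1+\ep)l_n\}$ we obtain
\[
\mu(l)\ge\mu(\min\nolimits_jf_j)=\sum_i\lambda_if_i(r(\mu_i))
\ge\sum_i\lambda_ig(r(\mu_i))=g(r(\mu)).
\]
So Lemma~\ref{L:sandwich} provides $a_n$.

By \eqref{eq:an} the sequence $(a_n+2^{-n}\ep)$ is non-increasing. Its limit $h$
belongs to $H$, $h(e)\ge1$, and $h\le(1+\ep)w_i$ for $i=1,2$. These are
inequalities between elements of $H$, so they hold on $Y=S(H)$. Let $\omega$ be
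a probability on $\overline{\ext Y}$ with barycenter $e$. Then
\[
1\le\int h\di\omega\le(1+\ep)\int\psi\circ m\di\omega .
\]
As $\ep>0$ is arbitrary, $m=t$ holds $\omega$-almost everywhere. Now
\eqref{eq:defect} gives $(Tf)(e)=tf(e)$ for all $f\in H$.
\end{proof}

\section{Examples}\label{s:examples}

The first example answers \cite[Question 1.2]{ds} and
\cite[Question 7.7]{krs}. It iterates the porcupine construction of Bishop and
de Leeuw \cite{bdl} and should be regarded as a variant of Talagrand's example
\cite{talagrand}. We claim no novelty for this type of construction; the point
is the Borel class of the function.

\begin{example}\label{ex:borel}
There are a simplex $X$ and a strongly affine function $f\colon X\to[0,1]$ such
that
\begin{enumerate}[$(a)$]
\item $[f>c]$ is an $F_\sigma$ set for each $c\in\er$;
\item $f=0$ on $\ext X$ and $f$ attains the value $1$.
\end{enumerate}
\end{example}

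\begin{proof}
We proceed in four steps.

\smallskip
\noindent{\tt Step 1:} The compact space.
\smallskip

Let $J=[0,1]$ with the Lebesgue measure $\lambda$. Let
$\Sigma=\bigcup_{n\ge0}J^n$ be the set of finite sequences and
$K=\Sigma\cup J^{\en}$. For $s\in J^n$ let $U_s\subset K$ be the set of proper
extensions of $s$. Define $p_s\colon K\to J\cup\{\infty\}$, where $\infty$ is an
isolated point, by $p_s(t)=t_{n+1}$ for $t\in U_s$ and $p_s(t)=\infty$
otherwise. The map $(p_s)_{s\in\Sigma}$ identifies $K$ with the closed set
\[
\{q\in(J\cup\{\infty\})^\Sigma\setsep
q_{s^\frown a}\ne\infty\Rightarrow q_s=a\text{ for all }s\in\Sigma,\ a\in J\}.
\]
In this way $K$ becomes a compact Hausdorff space. The sets $U_s$ are clopen,
so the sets
\[
K_n=\bigcup_{j\le n}J^j=K\setminus\bigcup_{s\in J^n}U_s
\]
are closed.

For $g\in C(J)$ define $g_s\in C(K)$ as $g\circ p_s$ on $U_s$ and $0$ elsewhere.
We have $g_sh_s=(gh)_s$, next $g_sh_{s'}=g(p_s(s'))h_{s'}$ if $s'\in U_s$, and
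$g_sh_{s'}=0$ if $s,s'$ are incomparable. By the Stone--Weierstrass theorem,
$1$ and the functions $g_s$ span a dense subspace of $C(K)$.

\smallskip
\noindent{\tt Step 2:} The compact convex set.
\smallskip

Let $E$ be the closed span of $1$ and of all $g_s$ with $s\in\Sigma$ and
$\lambda(g)=0$. It separates the points of $K$. Let $X$ be its state space, let
$\rho\colon M_1(K)\to X$ be the restriction map and let $\phi\colon K\to X$ be
the evaluation. Then $\rho$ is a continuous affine surjection, $\phi$ is a
homeomorphic embedding and $\ext X\subset\phi(K)$.

For $s\in\Sigma$ and $a\in J$ we have $p_s(s^\frown a)=a$, and
$p_{s'}(s^\frown a)=p_{s'}(s)$ for $s'\ne s$. Hence $a\mapsto s^\frown a$ is a
continuous injection and $h(s)=\int h(s^\frown a)\di\lambda(a)$ for $h\in E$. So
$\phi(s)$ is the barycenter of an atomless probability. It follows that
$\ext X\subset\phi(J^{\en})$.

\smallskip
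\noindent{\tt Step 3:} Let $\mu$ be a signed Radon measure on $K$ annihilating
$E$. Then $\mu(\Sigma)=0$. If $\mu$ has no atom in $\Sigma$, then $\mu=0$.
\smallskip

The image of $\mu|_{U_s}$ under $p_s$ annihilates each $g\in C(J)$ with
$\lambda(g)=0$, so it equals $\mu(U_s)\lambda$. In particular, $\mu$ assigns the
value $0$ to the set $p_s^{-1}(a)=\{s^\frown a\}\cup U_{s^\frown a}$. Together
with $\mu(K)=0$ this gives
\[
\mu(U_s)=-\mu(\{s\}),\qquad s\in\Sigma .
\]
The open sets $U_s$, $s\in J^n$, are disjoint and $\mu$ is Radon, so
\[
\abs{\mu(K\setminus K_n)}=\Big|\sum_{s\in J^n}\mu(U_s)\Big|
\le\sum_{s\in J^n}\abs{\mu(\{s\})}\le\abs\mu(J^n).
\]
The right-hand side tends to $0$, since the Borel sets $J^n$ are disjoint.
Hence $\mu(\Sigma)=\mu(K)=0$. If $\mu$ has no atom in $\Sigma$, then
$\mu(g_s)=\mu(U_s)\lambda(g)=0$ for all $g$ and $s$, and so $\mu=0$ by Step 1.

\smallskip
\noindent{\tt Step 4:} Conclusion.
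\smallskip

Maximal measures on $X$ are carried by $\overline{\ext X}\subset\phi(K)$ and
have no atoms outside $\ext X$. By Steps 2 and 3, two maximal probabilities with
the same barycenter coincide. So $X$ is a simplex.

By Step 3, the Borel function $1_\Sigma$ is annihilated by every measure
annihilating $E$. Hence the formula $f(\rho(\mu))=\mu(\Sigma)$, $\mu\in M_1(K)$,
defines a strongly affine function on $X$; see \cite[Lemma 3.6$(a)$]{krs} or
\cite[Theorem 5.40 and Corollary 5.41]{lmns}. Since $f\circ\phi=1_\Sigma$,
assertion $(b)$ holds. Finally,
\[
[f>c]=\bigcup_{n,k\in\en}
\rho\big(\{\mu\in M_1(K)\setsep\mu(K_n)\ge c+\tfrac1k\}\big)
\]
is a countable union of compact sets.
\end{proof}

\begin{remark}
The function $f$ is of the second Borel class, which is optimal by \cite{ds}.
It is the limit of the non-decreasing sequence of upper semicontinuous concave
functions $f_n(x)=\max\{\mu(K_n)\setsep\rho(\mu)=x\}$. So, in
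Theorem~\ref{T:max}, convexity of the approximating fragmented functions cannot
be replaced by strong affinity of the limit, not even for a single monotone
limit on a simplex.
\end{remark}

The second example shows that the assumptions of Theorem~\ref{T:krs}$(b)$ alone
do not allow any integral representation of the center. Thus some additional
hypothesis, such as the one in Theorem~\ref{T:center}, is needed.

\begin{example}\label{ex:nocenter}
There are a Bauer simplex $X$, an intermediate function space $H=H^\mu$
determined by extreme points, $z\in Z(H)$ and $x\in X$ such that $z>0$ on
$\ext X$ and $z(x)=0$.
\end{example}

\begin{proof}
Let $K=\{0,1\}^{\omega_1}$ and $X=M_1(K)$. Partition $K$ into nonempty sets
$L_n$, $n\ge1$, each invariant under changes of countably many coordinates. Let
$\lambda_n$, $n\ge1$, be the normalized Lebesgue measures on the nondegenerate
subintervals of $[0,1]$ with rational endpoints. Let $\lambda_0$ be the
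normalized Lebesgue measure on a nowhere dense compact set $C\subset[0,1]$ of
positive measure. For $\mu\in X$ let $\mu_0$ be its continuous part, and let
$\mu_n$ be the restriction of its discrete part to $L_n$. For a bounded Baire
function $g$ on $K\times[0,1]$ set
\[
\widehat g(\mu)=\sum_{n\ge0}\iint g(k,s)\di\lambda_n(s)\di\mu_n(k),
\qquad\mu\in X.
\]
These functions form a linear space $H$ with $A_c(X)\subset H\subset A_b(X)$.

Suppose that $\widehat g\ge0$ on $\ext X$. Since $g$ depends only on countably
many coordinates of $K$, for all $k\in K$ and $n\ge1$ there is $k'\in L_n$ with
$g(k,\cdot)=g(k',\cdot)$. So $\int g(k,\cdot)\di\lambda_n\ge0$. Hence, for every
$k$, $g(k,\cdot)\ge0$ almost everywhere. This in turn implies $\widehat g\ge0$
on $X$. The three conditions are therefore equivalent, and $H$ is determined by
extreme points.

If $(\widehat g_j)$ is bounded and monotone, then for each $k$ the sequence
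$(g_j(k,\cdot))$ is almost everywhere monotone and bounded by the same constant.
After truncating the functions $g_j$ we get $\widehat g_j\to\widehat g$ for
$g=\limsup_jg_j$. Thus $H^\mu=H$, and $H$ is closed by \cite[Lemma 2.1]{krs}.
The same description of the order shows that $\widehat g\mapsto\widehat{gh}$ is
a well-defined element of $\frd(H)$ for each bounded Baire function $h$. So
$Z(H)=H$. It remains to take $z=\widehat h$ for
$h=1_{K\times([0,1]\setminus C)}$ and to let $x$ be any continuous probability
on $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alfsen} E.~M. Alfsen, \emph{Compact convex sets and boundary
integrals}, Springer, New York, 1971.

\bibitem{bdl} E.~Bishop and K.~de Leeuw, \emph{The representations of linear
functionals by measures on sets of extreme points}, Ann. Inst. Fourier
(Grenoble) \textbf{9} (1959), 305--331.

\bibitem{ds} P.~Dost\'al and J.~Spurn\'y, \emph{The minimum principle for affine
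functions with the point of continuity property and isomorphisms of spaces of
continuous affine functions}, arXiv:1801.07940.

\bibitem{edwards} C.~M. Edwards, \emph{Spectral theory for $A(X)$}, Math. Ann.
\textbf{207} (1974), 67--85.

\bibitem{krs} O.~F.~K. Kalenda, J.~Rondo\v s and J.~Spurn\'y, \emph{Boundary
integral representation of multipliers of fragmented affine functions and other
intermediate function spaces}, arXiv:2305.16920.

\bibitem{lmns} J.~Luke\v s, J.~Mal\'y, I.~Netuka and J.~Spurn\'y,
\emph{Integral representation theory}, de Gruyter, Berlin, 2010.

\bibitem{rainwater} J.~Rainwater, \emph{Weak convergence of bounded sequences},
Proc. Amer. Math. Soc. \textbf{14} (1963), 999.

\bibitem{rs} J.~Rondo\v s and J.~Spurn\'y, \emph{On fragmented convex
functions}, J. Math. Anal. Appl. \textbf{484} (2020), 123757.

\bibitem{simons} S.~Simons, \emph{A convergence theorem with boundary}, Pacific
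J. Math. \textbf{40} (1972), 703--708.

\bibitem{smith} R.~R. Smith, \emph{Borel structures on compact convex sets},
J. London Math. Soc. (2) \textbf{16} (1977), 99--111.

\bibitem{talagrand} M.~Talagrand, \emph{Three convex sets}, Proc. Amer. Math.
Soc. \textbf{89} (1983), 601--607.

\end{thebibliography}

\end{document}
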